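\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Algebras with an AF-action are singly generated]{Algebras with an AF-action are singly generated: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Li, Niu, and Ruzicka that C*-algebras with an AF-action, among them the Villadsen algebras of the first type, are singly generated. The generator is given by a one-line formula, and the proof works under weaker hypotheses.
\end{abstract}
\maketitle

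\section{Introduction}

Which separable C*-algebras can be generated by one element? For unital algebras, it is enough to absorb a UHF algebra \cite{OZ} or, more generally, the Jiang--Su algebra $\mathcal Z$ \cite{TW}, while simplicity is not enough \cite{ELN1}. Li, Niu, and Ruzicka \cite{LNR} proved single generation for the Villadsen algebras of the first type \cite{V}, which are simple but need not absorb $\mathcal Z$. They deduced this from their main theorem, \cite[Theorem 3.1]{LNR}, which gives a single generator for every C*-algebra with an \emph{AF-action} (Definition \ref{D:action} below). Later work has treated algebras with comparison properties (\cite{BCC}, \cite{ELN2}, \cite{Ma}) and certain crossed products \cite{ELN3}; an algebra with an AF-action, however, may fail to have strict comparison.

The purpose of this paper is to give a short proof of the theorem of Li, Niu, and Ruzicka. An algebra $B$ with an AF-action is generated by an AF algebra $A$ and a separable algebra $D$ which commutes with the diagonal $D_0$ of $A$. We show (Theorem \ref{T:main}) that $B$ is generated by
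\begin{align*}
	a+i\sum_{n=1}^\infty 2^{-n}(d_nu_n+u_n^*d_n),
\end{align*}
where
\begin{enumerate}
	\item $a$ is a self-adjoint generator of $D_0$,
	\item the $d_n$ are positive invertible contractions generating $D$,
	\item the $u_n$ are permutation matrices which generate $A$ together with $D_0$, and no two of $u_1,u_1^*,u_2,u_2^*,\dots$ have a nonzero entry in the same position.
\end{enumerate}
Indeed, the projections of $D_0$ cut each term $d_nu_n$ out of the sum, and polar decomposition then separates $d_n$ from $u_n$.

The generator in \cite{LNR} is an infinite upper triangular element. It is assembled by moving the generators of $D$ into small corners and applying a theorem of Olsen and Zame \cite{OZ} there, and it is taken apart using a spectral lemma for triangular elements and several pages of computations with matrix units. None of these steps occurs here. Because $D$ is never moved, we do not need it to be invariant under the matrix units of $A$, which is one of the axioms for an AF-action. Simplicity of $A$ is used only to know that its matrix sizes tend to infinity.

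Several ingredients of the proof are old. Pairing a generator of an abelian subalgebra with a second self-adjoint element, whose pieces are recovered by cutting with projections, is a standard method for $\mathrm{II}_1$ factors; see Popa \cite{P} and Shen \cite{S}. The closest C*-algebraic work is that of Bouwen, Castillejos, and Curda \cite{BCC}. They adapt Shen's method to subalgebras with Cantor spectrum, under hypotheses on traces and comparison, and they also use the fact that an element commuting with such a subalgebra occupies few matrix entries. Storing a positive invertible element in an off-diagonal entry is familiar from the estimates for the number of generators of a matrix algebra (cf.\ \cite{N}, \cite{T}), and the maps $\Phi_N$ below imitate the usual recovery of Fourier coefficients in a crossed product. What we add is the choice of the unitaries $u_n$, which lets one term of the series carry both a whole finite-dimensional stage of $A$ and a generator of $D$.

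Section \ref{S:def} recalls the definitions. The generator is constructed, and the theorem proved, in Section \ref{S:main}.

\section{Definitions}\label{S:def}

We write $\Cs(S)$ for the smallest C*-subalgebra containing a set $S$; no unit is adjoined. A unital subalgebra is one containing the unit of the ambient algebra.

\begin{defn}\label{D:canonical}
	Let $A$ be a unital AF algebra. A \emph{canonical decomposition} of $A$ is an increasing sequence $(A_n)_{n\geq 1}$ of finite-dimensional unital subalgebras with dense union, each identified with a direct sum of full matrix algebras, such that every matrix unit of $A_n$ is a sum of matrix units of $A_{n+1}$. Equivalently, the map from $A_n$ to any summand $\M_k$ of $A_{n+1}$ has the form
\begin{align}\label{E:blocks}
	(x_1,\dotsc,x_K)\mapsto \diag(x_{j_1},\dotsc,x_{j_l}),
\end{align}
up to a permutation of the indices $1,\dotsc,k$. We denote by $E_n$ the set of diagonal matrix units of $A_n$, and we call the commutative algebra $D_0=\Cs(\bigcup_n E_n)$ the \emph{diagonal}. The decomposition has \emph{growing summands} if the smallest size of a summand of $A_n$ tends to infinity with $n$.
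\end{defn}

A subsequence of a canonical decomposition is a canonical decomposition with the same diagonal.

\begin{defn}[{\cite[Definition 2.3]{LNR}}]\label{D:action}
	A unital C*-algebra $B$ has an \emph{AF-action} if there are a simple infinite-dimensional unital AF subalgebra $A$, a canonical decomposition of $A$ with diagonal $D_0$, and a separable unital C*-subalgebra $D$ such that
\begin{enumerate}[ref=(\arabic*)]
	\item $B=\Cs(A,D)$,
	\item $D$ commutes with $D_0$,
	\item $vDv^*\subseteq D$ for every matrix unit $v$ of the decomposition. \label{Con:inv}
\end{enumerate}
\end{defn}

That $A$ is infinite-dimensional is a tacit assumption in \cite{LNR}, where it is used at the start of Section 3.2 to make the multiplicities large. It cannot be omitted: otherwise $A=\mathbb C$ and $B=D=\mathrm C([0,1]^3)$ would qualify, and this algebra has no single generator because the cube does not embed in the plane.

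\begin{defn}\label{D:AH}
	An \emph{AH algebra with diagonal maps} is the limit of a unital inductive sequence of algebras $B_n=\bigoplus_{j=1}^{K_n}\M_{k_{n,j}}(\mathrm C(X_{n,j}))$, with each $X_{n,j}$ compact and metrizable, in which the map from $B_n$ to any summand of $B_{n+1}$ has the form
\begin{align*}
	(f_1,\dotsc,f_{K_n})\mapsto\diag(f_{j_1}\circ\lambda_1,\dotsc,f_{j_l}\circ\lambda_l),
\end{align*}
up to a permutation of the indices, for some continuous maps $\lambda_1,\dotsc,\lambda_l$.
\end{defn}

The Villadsen algebras of \cite[Definition 2.1]{LNR} are of this form, with $K_n=1$ and $k_{n,1}\to\infty$.

We record two routine facts. The second is essentially \cite[Lemma 2.1]{LNR}, and it is needed only for Corollary \ref{C:AH}.

\begin{lem}\label{L:growth}
	Every canonical decomposition of a simple infinite-dimensional unital AF algebra has growing summands.
\end{lem}

\begin{proof}
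	Fix $n$, and let $e\in E_n$. The ideals generated by $e$ in the algebras $A_m$, $m\geq n$, increase, and by simplicity their union is dense. For large $m$ they therefore contain an invertible element, so that $e$ has a nonzero component in every summand of $A_m$. Hence, for large $m$, every summand of $A_m$ contains $|E_n|$ nonzero orthogonal projections. Finally, $|E_n|^2\geq\dim A_n\to\infty$.
\end{proof}

\begin{lem}\label{L:AH}
	Let $B$ be an AH algebra with diagonal maps. Let $A_n\subseteq B$ be the image of the constant functions in $B_n$, let $A=\overline{\bigcup_nA_n}$, and let $D$ be generated by the images of all diagonal-valued functions. Then $(A_n)$ is a canonical decomposition of $A$, and the three numbered conditions of Definition \ref{D:action} hold. If $B$ is simple, then it has an AF-action or is a full matrix algebra.
\end{lem}

\begin{proof}
	The connecting maps take matrix units to sums of matrix units and diagonal functions to diagonal functions. Thus $(A_n)$ is canonical, and $D$ is separable, commutative, and contains $D_0$. Each $B_n$ is generated by its constant and diagonal functions, and conjugation by a partial permutation matrix preserves diagonal functions. This gives the three conditions.

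	Suppose $B$ is simple. A constant projection in $B_n$ with nonzero image in $B$ becomes full in some $B_m$. It is then nonzero in every summand of $B_m$, so its image is full in $A_m$. Every nonzero ideal of $A$ contains such an image, so $A$ is simple. If $A$ is infinite-dimensional, then $B$ has an AF-action. Otherwise $A=A_n\cong\M_k$ for some $n$, with matrix units $e_{s,t}$. Since $e_{s,t}d=(e_{s,t}de_{t,s})e_{s,t}$ for $d\in D$, the space $\sum_{s,t}De_{s,t}$ is dense in $B$. The simple algebra $e_{1,1}Be_{1,1}=De_{1,1}$ is then commutative, and so $B\cong\M_k(e_{1,1}Be_{1,1})\cong\M_k$.
\end{proof}

\section{A Generator Built from Weighted Cycles}\label{S:main}

\subsection{Two Elementary Lemmas}

The first lemma is classical.

\begin{lem}\label{L:diagonal}
	A unital commutative C*-algebra generated by countably many projections is generated by one self-adjoint element.
\end{lem}

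\begin{proof}
	Let $p_1=1,p_2,p_3,\dots$ be generating projections, and put $a=\sum_j3^{-j}p_j$. For a character $\chi$, the number $\chi(a)$ is nonzero and determines the digits $\chi(p_j)\in\{0,1\}$, hence $\chi$ itself. The Stone--Weierstrass theorem shows that $a$ is a generator.
\end{proof}

\begin{lem}\label{L:cycle}
	Suppose $\{1,\dotsc,k\}$ is partitioned into blocks with at most $r$ elements each, where $k>2r$. Then there is a $k$-cycle $\sigma$ such that $s$ and $\sigma(s)$ lie in different blocks for every $s$.
\end{lem}

\begin{proof}
	Renumber so that the blocks are intervals; two members of one block then differ by less than $r$. Put $h=\lceil k/2\rceil$, and let $\sigma$ be the cycle
\begin{align*}
	(1,\ h+1,\ 2,\ h+2,\ \dots),
\end{align*}
which ends with $k$ if $k$ is even and with $h$ if $k$ is odd. Then $|\sigma(s)-s|\geq h-1\geq r$ for every $s$.
\end{proof}

\subsection{Disjoint Cycles in an AF Algebra}

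Let $(A_n)$ be a canonical decomposition. The \emph{support in $A_N$} of an element $x\in A_N$ is the set of positions of its nonzero entries, that is,
\begin{align*}
	\{(e,f)\in E_N\times E_N\mid exf\neq0\}.
\end{align*}
We call $u\in A_N$ a \emph{permutation matrix} if it is one in each summand. In that case $u^*eu\in E_N$ for all $e\in E_N$, and the support of $u$ consists of the pairs $(e,u^*eu)$. By Equation \eqref{E:blocks}, permutation matrices in $A_N$ are permutation matrices in $A_{N+1}$, and elements with disjoint supports in $A_N$ have disjoint supports in $A_{N+1}$.

\begin{lem}\label{L:unitaries}
	Let $(A_n)$ be a canonical decomposition with growing summands. After passing to a subsequence, there are permutation matrices $u_n\in A_n$ such that, for every $n$,
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
	\item $A_n=\Cs(E_n,u_n)$, \label{Con:generate}
	\item $u_1,u_1^*,\dotsc,u_n,u_n^*$ have pairwise disjoint supports in $A_n$. \label{Con:disjoint}
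\end{enumerate}
\end{lem}

\begin{proof}
	Put $A_0=\mathbb C1$, and pass to a subsequence in which, for all $n\geq1$, the size of every summand of $A_n$ is more than twice the size of every summand of $A_{n-1}$. In a summand $\M_k$ of $A_n$, with matrix units $e_{s,t}$, the embedding \eqref{E:blocks} of $A_{n-1}$ divides the indices into blocks with fewer than $k/2$ elements each. Take $\sigma$ from Lemma \ref{L:cycle}, and define $u_n$ to be $\sum_se_{s,\sigma(s)}$ in this summand.

	Since $\sigma$ is transitive, the products $e_{s,s}u_n^j=e_{s,\sigma^j(s)}$ run through all matrix units of the summand. This proves \ref{Con:generate}. Since $\sigma$ is a cycle of length $k\geq3$, we have $\sigma(s)\neq\sigma^{-1}(s)$ for all $s$, so $u_n$ and $u_n^*$ have disjoint supports. Both are supported outside the diagonal blocks, while every element of $A_{n-1}$ is supported inside them. Thus \ref{Con:disjoint} follows by induction.
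\end{proof}

\subsection{Main Results}

\begin{thm}\label{T:main}
	Let $B$ be a unital C*-algebra generated by a unital AF subalgebra $A$ and a separable C*-subalgebra $D$. Suppose $A$ has a canonical decomposition with growing summands whose diagonal $D_0$ commutes with $D$. Then $B$ is singly generated. In particular, this holds whenever $B$ has an AF-action.
\end{thm}

\begin{proof}
	The last assertion follows from the first and Lemma \ref{L:growth}.

	Take $(A_n)$ and $(u_n)$ as in Lemma \ref{L:unitaries}, and take a self-adjoint generator $a$ of $D_0$ from Lemma \ref{L:diagonal}. Let $(x_n)$ be a sequence of self-adjoint contractions generating $D$, and put $d_n=(2+x_n)/3$. Each $d_n$ is a positive invertible contraction commuting with $D_0$. Define
\begin{align*}
	b=\sum_{m=1}^\infty2^{-m}(d_mu_m+u_m^*d_m),\qquad C=\Cs(a+ib).
\end{align*}
As $a$ and $b$ are self-adjoint, $C$ contains both of them. In particular, $1\in D_0\subseteq C$. We show that $C=B$.

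	Fix $n$. For $N\geq n$, define $\Phi_N\colon B\to B$ by
\begin{align*}
	\Phi_N(x)=\sum_{e\in E_N}e\,x\,(u_n^*eu_n)=\Big(\sum_{e\in E_N}e\,(xu_n^*)\,e\Big)u_n.
\end{align*}
The second expression shows that $\Phi_N$ is a linear contraction. In the first, the projections $e$ and $u_n^*eu_n$ belong to $E_N\subseteq D_0$. Hence $\Phi_N(b)\in C$, and
\begin{align*}
	\Phi_N(b)=\sum_{m=1}^\infty2^{-m}\big(d_m\Phi_N(u_m)+\Phi_N(u_m^*)d_m\big).
\end{align*}
On $A_N$, the map $\Phi_N$ keeps the entries in the support of $u_n$ and deletes all others. By Lemma \ref{L:unitaries}\ref{Con:disjoint}, it therefore fixes $u_n$ and annihilates every other member of the list $u_1,u_1^*,\dotsc,u_N,u_N^*$. Consequently,
\begin{align*}
	\|\Phi_N(b)-2^{-n}d_nu_n\|\leq\sum_{m>N}2^{1-m}=2^{1-N}.
\end{align*}
Letting $N\to\infty$ gives $d_nu_n\in C$, and then
\begin{align*}
	d_n=\big((d_nu_n)(d_nu_n)^*\big)^{1/2}\in C,\qquad u_n=d_n^{-1}(d_nu_n)\in C.
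\end{align*}
Thus, for every $n$, the algebra $C$ contains $x_n=3d_n-2$ and $A_n=\Cs(E_n,u_n)$. So $C$ contains $D$ and $A$, and $C=B$.
\end{proof}

The next two statements include Corollaries 3.1--3.3 of \cite{LNR}.

\begin{cor}\label{C:AH}
	Let $B$ be an AH algebra with diagonal maps, as in Definition \ref{D:AH}. If $B$ is simple, or if $\min_jk_{n,j}\to\infty$, then $B$ is singly generated. This applies to every Villadsen algebra of the first type.
\end{cor}

\begin{proof}
	Take $A$ and $D$ from Lemma \ref{L:AH}. Each $A_n$ is a quotient of $\bigoplus_j\M_{k_{n,j}}$, so if $\min_jk_{n,j}\to\infty$, then $(A_n)$ has growing summands and Theorem \ref{T:main} applies. If $B$ is simple, then either it has an AF-action and the theorem applies again, or $B\cong\M_k$. The algebra $\M_k$ is generated by $\sum_{s<k}e_{s,s+1}$ if $k\geq2$, and by $1$ if $k=1$.
\end{proof}

\begin{cor}
	If $B$ is as in Theorem \ref{T:main} and $F$ is a separable unital C*-algebra, then $B\otimes F$ is singly generated for any C*-tensor norm.
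\end{cor}

\begin{proof}
	Apply Theorem \ref{T:main} to the subalgebras $A\otimes1$ and $\Cs(D\otimes1,1\otimes F)$.
\end{proof}

\end{document}
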